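\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sumJ}{\sum_{J\subsetneq[m]}}
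\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\title[The Levi condition for involutive characteristics]{A necessary and sufficient Levi condition for hyperbolic operators with involutive characteristics on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyperbolic Cauchy problem, involutive characteristics, variable multiplicities, Levi condition, SG calculus}
\subjclass[2020]{Primary: 35L30; Secondary: 35S05, 35S10}

\begin{document}

\begin{abstract}
We determine the admissible lower order terms for hyperbolic operators of any order on $\R^n$ whose characteristic roots are involutive and may change multiplicity. To the operator we attach a function $\m$ on phase space, computed by linear algebra from a finite jet of the symbols. If $\m$ is bounded, the Cauchy problem is well posed in Sobolev--Kato spaces on the whole time interval. This hypothesis is strictly weaker than the Levi condition of Abdeljawad, Ascanelli and Coriasco. For analytic roots and classical symbols it is optimal: it describes the largest complex vector space of admissible lower order terms. Moreover, a differential operator with analytic involutive roots and smooth lower order terms is well posed in $C^\infty$ if and only if $\m$ is bounded locally in space. For roots that are only smooth, the necessary condition becomes subpolynomial growth of $\m$, and examples show that boundedness can fail.
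\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{cp}
Lu=f\quad\text{on }[s,T]\times\R^n,\qquad D_t^ku(s)=g_k,\quad k=0,\dots,m-1,
\end{equation}
where $0\le s<T$, $m\ge2$ and $D=-i\partial$. The model for $L$ is the differential operator
\begin{equation}\label{diff}
L=D_t^m+\sum_{j=1}^m\sum_{|\alpha|\le j}a_{j\alpha}(t,x)D_x^\alpha D_t^{m-j},
\qquad |\partial_t^k\partial_x^\beta a_{j\alpha}|\le C_{k\beta}\jb x^{j-|\beta|},
\end{equation}
which belongs to the SG calculus \cite{Cordes}. Its characteristic roots $\tau_1,\dots,\tau_m$ are assumed to be real, smooth and \emph{involutive}: each bracket $\{\tau-\tau_j,\tau-\tau_k\}$ is a multiple of $\tau_j-\tau_k$, up to a symbol of order zero. Any number of roots may meet, and the sets where they meet may be singular. Let $\Gamma_j=D_t-\tau_j^w(t,x,D_x)$. For $J\subseteq[m]=\{1,\dots,m\}$, let $\Gamma_J$ be the product of the $\Gamma_j$, $j\in J$, in increasing order. We write $L=L_0+Q$, where $L_0=\Gamma_{[m]}$ and $Q$ is of lower order.

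Sufficient conditions on $Q$ for such operators go back to Zeman \cite{Zeman} and Morimoto \cite{Morimoto}; see also Taniguchi \cite{Taniguchi} and, in the SG classes, Coriasco \cite{Coriasco}. The closest result to ours is due to Abdeljawad, Ascanelli and Coriasco \cite[Theorem 5.8]{AAC}. They assume that $L$ is \emph{of Levi type}:
\begin{equation}\label{levi}
Q=\sumJ P_J(t)\Gamma_J,\qquad P_J\text{ an SG operator of order }(0,0).
\end{equation}
They prove well-posedness in Sobolev--Kato spaces on a short time interval, with a loss of $m-1$ orders of smoothness and decay. Other kinds of degeneracy have been treated since, again under sufficient conditions; see for instance \cite{CGK,GS,ST}.

Conditions that are both necessary and sufficient are known for constant coefficients (Svensson \cite{Svensson}), for constant principal part (Wakabayashi \cite{Wak}), for constant multiplicities (Flaschka and Strang \cite{FS}, Chazarain \cite{Chazarain}), and for particular involutive models (Bernardi \cite{Bernardi}). General necessary conditions at a single multiple point are due to Ivrii and Petkov \cite{IP} and Nishitani \cite{Nishitani}. We know of no characterization for general involutive roots.

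We give one in terms of a \emph{Levi function} $\m(t,x,\xi)\ge1$, introduced in Definition \ref{def:m}. Our results are the following.
\begin{itemize}
\item If $\m$ is bounded, then \eqref{cp} is well posed in Sobolev--Kato spaces on all of $[s,T]$, with loss at most $l-1$, where $l$ is the maximal multiplicity (Theorem \ref{thm:suff}). Boundedness of $\m$ is strictly weaker than \eqref{levi} (Remark \ref{rem:levi}, Example \ref{ex:weaker}).
\item If the problem for $L_0+zQ$ is well posed in $\cS$ for the three cube roots of unity $z$, then $\m$ grows more slowly than every positive power of $\jb x\jb\xi$ (Theorem \ref{thm:nec}). For analytic roots and classical $L$, it is then bounded, and all these properties are equivalent (Theorem \ref{thm:main}).
\item A single differential operator with analytic homogeneous roots is well posed in $C^\infty$ if and only if $\m$ is bounded locally in $x$ (Theorem \ref{thm:loc}). The lower order terms need only be smooth.
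\end{itemize}
Example \ref{ex:sharp} shows that analyticity cannot be dropped from either equivalence, and that the parameter $z$ cannot be dropped from the global one. We do not extend the Fourier integral representation of \cite{AAC}, or its applications.

The proofs lift the problem to phase space. There the $\Gamma_j$ can be replaced by the first order differential operators of prequantization \cite{Kostant}, to which we apply a quantitative Frobenius theorem in the style of \cite{NSW,TW,Street}. At the points where $\m$ is largest this produces a limit polynomial. Well-posedness forces its roots to be real, and this leads to a contradiction. The last step is close in spirit to \cite{Svensson,Nishitani}.

Section \ref{sec:calc} sets up the calculus and defines $\m$. Section \ref{sec:test} shows how oscillating functions detect $\m$. Section \ref{sec:sg} treats the problem in Sobolev--Kato spaces, and Section \ref{sec:loc} the problem in $C^\infty$.

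\section{Symbolic calculus for SG-involutive operators and their lifts}\label{sec:calc}

We write $A\lesssim B$ for $A\le CB$ with a uniform constant $C$. A family of polynomials is \emph{bounded} if its degrees and coefficients are bounded. For numbers or functions $g_j$ we put $g_J=\prod_{j\in J}g_j$, unless $g_J$ is defined otherwise.

\subsection{SG-involutive operators}
Let $\rho=(x,\xi)$ and $\la=\jb x\jb\xi$. We denote by $S^k$ the smooth functions on $[0,T]\times\R^{2n}$ with
\[
|\partial_t^i\partial_x^\alpha\partial_\xi^\beta p|\le C_{i\alpha\beta}\la^k\jb x^{-|\alpha|}\jb\xi^{-|\beta|},
\]
and by $\Psi^k$ their Weyl quantizations. The Weyl product is $\#$. The Sobolev--Kato space $H^{r,\varrho}$ has norm $\|v\|_{r,\varrho}=\|\jb x^r\jb D^\varrho v\|_{L^2}$. An operator $P=\sum_{k\le r}p_k^wD_t^k$ with $p_k\in S^{r-k}$ is said to have \emph{order} $r$. We put $\cJ=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, $H_f=\cJ\nabla f\cdot\nabla$ and $\{f,g\}=H_fg$.

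\begin{assumption}\label{ass}
The $\tau_j\in S^1$ are real. With $\tau_{jk}=\tau_j-\tau_k$, there are real $b_{jk},c_{jk}\in S^0$ such that
\begin{equation}\label{inv}
\partial_t\tau_{jk}+\{\tau_j,\tau_k\}=b_{jk}\tau_{jk}+c_{jk}.
\end{equation}
\end{assumption}

We call $L=L_0+Q$ \emph{SG-involutive} if Assumption \ref{ass} holds and $Q$ has order $m-1$. This is assumed until the end of Section \ref{sec:sg}. We have $[\Gamma_j,\Psi^0]\subset\Psi^0$ and $[\Gamma_j,\Gamma_k]\in\Psi^0\Gamma_j+\Psi^0\Gamma_k+\Psi^0$. Hence
\begin{equation}\label{reorder}
\Gamma_j\Gamma_J\in\Gamma_{J\cup\{j\}}+\sum_{I\subsetneq J\cup\{j\}}\Psi^0\Gamma_I,\qquad j\notin J.
\end{equation}
For the same reason, \eqref{levi} depends neither on the quantization nor on the numbering of the roots.

\begin{definition}
Let $E=\cS(\R^n)$ or $E=C^\infty(\R^n)$. The operator $L$ is \emph{well posed in $E$} if \eqref{cp} has a unique solution in $C^\infty([s,T];E)$ for all $s\in[0,T)$, $f\in C^\infty([s,T];E)$ and $g_k\in E$.
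\end{definition}

\subsection{Lifting to phase space}
On functions of $\rho\in\R^{2n}$ consider the vectors of operators
\[
\Pi=-\tfrac12\rho-\cJ D_\rho,\qquad X=\rho+\Pi .
\]
They satisfy $[X_a,X_b]=i\cJ_{ab}=-[\Pi_a,\Pi_b]$ and $[X_a,\Pi_b]=0$. A Fourier--Wigner transform, which is unitary and preserves $\cS(\R^{2n})$, turns $X$ into $(x,D_x)$ acting on functions of $(x,x')\in\R^{2n}$. We write $P(X)$ for the operator $P$, acting in $(t,x)$, transported in this way.

Let $\Pi^\beta$ denote the symmetrized product. Since $v\cdot\rho$ commutes with $v\cdot\Pi$ for each $v\in\R^{2n}$, the binomial theorem gives
\begin{equation}\label{taylor}
p^w(X)=\sum_\beta\frac{\partial^\beta p(\rho)}{\beta!}\,\Pi^\beta\qquad\text{for polynomials }p.
\end{equation}
For $P=\sum p_k^wD_t^k$ we accordingly define the differential operators
\[
\widetilde P^N=\sum_k\sum_{|\beta|\le N}\frac{\partial_\rho^\beta p_k}{\beta!}\,\Pi^\beta D_t^k,\qquad \widetilde P=\widetilde P^{2m}.
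\]
The Kostant--Souriau operator of $f$ is $K(f)=f+\nabla f\cdot\Pi$. Its principal part is $-iH_f$, and direct computation gives
\begin{equation}\label{comm}
[K(f),\Pi]=-i\cJ f''\Pi,\qquad [K(f),K(g)]=-iK(\{f,g\}).
\end{equation}
Put $K_j=D_t-K(\tau_j)$, and let $K_J$ be the product in increasing order. By \eqref{inv},
\begin{equation}\label{commK}
i[K_j,K_k]=b_{jk}(K_k-K_j)+c_{jk}+(\tau_{jk}\nabla b_{jk}+\nabla c_{jk})\cdot\Pi .
\end{equation}

We normalize by the symplectic matrix $\varpi_\rho=\la^{-1/2}\operatorname{diag}(\jb xI,\jb\xi I)$. Each derivative in $Y$ of $p(\rho+\varpi_\rho Y)$ gains a factor $\la^{-1/2}$ as long as $|Y|\le\la^{1/2}/2$. A differential operator on $[0,T]\times\R^{2n}$ has a unique expression $A=\sum a_{\beta k}\Pi^\beta D_t^k$. Its symbol at $(t,\rho)$ is the polynomial
\[
\sigma(A)(Y,\tau)=\sum a_{\beta k}(t,\rho)(\varpi_\rho Y)^\beta\tau^k .
\]
If $\#$ acts in $Y$ and $\varpi_\rho$ is frozen at the point considered, then
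\begin{equation}\label{module}
\sigma\big(A\,(\varpi_\rho^{-1}\Pi)^\beta\big)=Y^\beta\#\sigma(A).
\end{equation}
We put $k_J=\sigma(K_J)$ and $[P]=\sigma(\widetilde P)$. Thus $k_J$ has total degree $|J|$, and $[P]$ is the Taylor polynomial of degree $2m$ in $Y$ of $\sum p_k(t,\rho+\varpi_\rho Y)\tau^k$.

Both $\la^{-|J|}k_J$ and $\la^{-|J|}[\Gamma_J]$ are bounded polynomials in $(Y,\tau/\la)$, monic of degree $|J|$ in $\tau/\la$. Let $e$ be a bounded polynomial of degree at most $r$ in its last variable, and let $|J_i|=i$. Euclidean division gives
\begin{equation}\label{div}
e(Y,\tau/\la)=\sum_{i\le r}\la^{-i}e_i\#[\Gamma_{J_i}]=\sum_{i\le r}\la^{-i}e_i'\#k_{J_i}
\end{equation}
with bounded polynomials $e_i(Y)$, $e_i'(Y)$.

\begin{lemma}\label{lem:lin}
There is an integer $d_1\ge2m$, depending only on $m$, such that at every $(t,\rho)$
\begin{gather}
[\Gamma_J]=k_J+\sum_{I\subsetneq J}p_{IJ}\#k_I,\qquad k_J=[\Gamma_J]+\sum_{I\subsetneq J}p'_{IJ}\#[\Gamma_I],\label{lin}\\
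[Q]=\sumJ\la^{m-1-|J|}p''_J\#[\Gamma_J],\label{trivial}
\end{gather}
where $p_{IJ},p'_{IJ},p''_J$ are bounded polynomials in $Y$ of degree at most $d_1$.
\end{lemma}

\begin{proof}
Let $\cB$ be the algebra generated by $S^0$ and the components of $\varpi^{-1}\Pi$. Then $\widetilde\Gamma_j-K_j\in\cB$, and $[K_j,\cB]\subset\cB$ by \eqref{comm}. So the ordered product $\prod_{j\in J}\widetilde\Gamma_j$ lies in $K_J+\sum_{I\subsetneq J}\cB K_I$. Moreover $\varpi^{-\beta}[K_I,\Pi^\beta]\in\sum_{I'\subsetneq I}\cB K_{I'}$, so we can move all factors $\Pi$ to the right of the $K_I$. By \eqref{module}, the symbol of this product has the form claimed for $[\Gamma_J]$.

By \eqref{taylor}, the untruncated lift is multiplicative on formal symbol expansions. Each term lost by truncation carries more than $2m$ derivatives in $\rho$. Therefore $[\Gamma_J]-\sigma(\prod_{j\in J}\widetilde\Gamma_j)$ is a bounded polynomial in $(Y,\tau/\la)$, of degree less than $|J|$ in $\tau$, and \eqref{div} applies to it. This proves the first identity. The second follows by inverting a triangular system, and \eqref{trivial} is a case of \eqref{div}. All degrees that occur depend only on $m$.
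\end{proof}

\subsection{The Levi function}
Fix any integer $d>m(d_1+1)$.

\begin{definition}\label{def:m}
The \emph{Levi function} $\m(t,\rho)=\m_d(t,\rho)$ is the least $M\ge1$ for which, at $(t,\rho)$,
\[
[L]-k_{[m]}=\sumJ\ \sum_{|\beta|\le d-|J|}c_{\beta J}\,Y^\beta\#k_J,\qquad c_{\beta J}\in\C,\quad|c_{\beta J}|\le M^{m-|J|}.
\]
\end{definition}

By Lemma \ref{lem:lin}, $\m\lesssim\la^{(m-1)/m}$, and
\begin{equation}\label{Qform}
[Q]=\sumJ\m^{m-|J|}p_J\#[\Gamma_J]\qquad\text{with bounded polynomials }p_J(Y).
\end{equation}

\begin{remark}\label{rem:levi}
Conversely, suppose that $[Q]=\sumJ p_J\#[\Gamma_J]+e(Y,\tau/\la)$ with bounded $p_J$ and $e$. Then $\m_d$ is bounded for large $d$, by \eqref{div} and \eqref{lin}. This applies to every operator of Levi type, with $p_J=[P_J]$.
\end{remark}

\section{Test functionals for involutive families}\label{sec:test}

\subsection{A division lemma for products of linear forms}
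The next lemma is a quantitative relative of the results of Conca and Herzog \cite{CH} on products of linear ideals. What matters is that its constant does not depend on the forms.

\begin{lemma}\label{lem:pol}
Let $g_1,\dots,g_r$ be real linear forms on a Euclidean space $E$. Let $q$ be a homogeneous polynomial of degree $e\ge r$ with
\[
|q(v)|\le|v|^{e-r}\prod_j(|v|+|g_j(v)|).
\]
Then $q=\sum_{J\subseteq[r]}p_Jg_J$, where $p_J$ is a homogeneous polynomial with $|p_J(v)|\le C|v|^{e-|J|}$, and $C$ depends only on $e$ and $\dim E$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $g_1$ have the largest norm. If this norm is at most $1$, take $p_\emptyset=q$. Otherwise apply the induction hypothesis on $\ker g_1$, and extend the resulting $p_J$, $1\notin J$, by orthogonal projection. Then $q-\sum p_Jg_J=g_1q'$, and
\begin{equation}\label{q'}
|q'(v)|\lesssim|v|^{e-r}\prod_{j>1}(|v|+|g_j(v)|)
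\end{equation}
whenever $|g_1(v)|\ge|v|/4$. Choose $v_0$ of least norm with $g_1(v_0)=1$. Then $|v_0|\le1$ and $|g_j(v_0)|\le1$ for all $j$. If $|v|=1$ and $|g_1(v)|\le1$, then \eqref{q'} holds at $v+sv_0$ for $2\le s\le3$. As $q'(v+sv_0)$ is a polynomial in $s$, \eqref{q'} follows at $v$. Now apply the induction hypothesis to $q'$.
\end{proof}

\subsection{Adapted coordinates}
For the rest of this section, $(t_0,\rho_0)$ runs through a sequence along which $\la=\la(\rho_0)\to\infty$ and
\[
M:=\m(t_0,\rho_0)\ge\la^{c}
\]
for some fixed $c>0$. Statements hold for large $\la$; in particular $M\le\la$. Put
\[
R=M^{1/(2d_1)},\qquad \hbar=R^{-2},\qquad\epsilon=R^2/M .
\]
Given an arbitrary $(Y_*,\tau_*)\in\R^{2n+1}$, put
\[
\nu=\jb{Y_*/R},\qquad \omega_j=M\nu+|k_j(Y_*,\tau_*)|,
\]
where $k_j=\sigma(K_j)$ is taken at $(t_0,\rho_0)$. Finally put
\[
Z_j=K_j/\omega_j\quad(j\le m),\qquad Z'=(Z_{m+1},\dots,Z_{m+2n})=(\varpi_{\rho_0}^{-1}\Pi-Y_*)/R .
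\]
We extend $\tau_j,b_{jk},c_{jk}$ smoothly to all real $t$, within their symbol classes.

\begin{proposition}\label{prop:chart}
There are an embedding $\Phi$ of the unit ball $\B\subset\R^{2n+1}$, with $\Phi(0)=(t_0,\rho_0)$, and a real function $S$ on its image, such that
\[
e^{-iS/\hbar}Z_ae^{iS/\hbar}=-i\hbar V_a+f_a
\]
and the following hold, uniformly in $\la$ and $(Y_*,\tau_*)$.
\begin{enumerate}[\rm(i)]
\item The vector fields $V_a$ and the functions $f_a$ are real and bounded in $C^\infty(\B)$.
\item $f_j(0)=k_j(Y_*,\tau_*)/\omega_j$ for $j\le m$, and $f_a(0)=0$ for $a>m$.
\item The function $t$ is affine and nonconstant on $\B$, with $t-t_0=O(\epsilon)$. Moreover $\la^{-1/2}\varpi_{\rho_0}^{-1}(\rho-\rho_0)=O(\epsilon+R\la^{-1/2})$ in $C^\infty(\B)$, and $|\det\Phi'|\gtrsim1/\min\omega_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a linear symplectic change of variables, $\varpi_{\rho_0}=I$. Then $Z_a=-i\hbar V_a+f_a^0$ with real $f_a^0$ and
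\[
V_j=R^2\omega_j^{-1}(\partial_t-H_{\tau_j}),\qquad V_{m+a}=-R(\cJ\nabla)_a .
\]
These fields span the tangent space everywhere. Let $\Omega$ be the set reached from $(t_0,\rho_0)$ by following the $\pm V_a$ for a total time at most a large constant $C(n)$. On $\Omega$ we have $|t-t_0|\lesssim\epsilon$ and $|\rho-\rho_0|\lesssim\epsilon\la^{1/2}+R$. The error in \eqref{inv} caused by the extension is flat at $t=0,T$. So it is $O(\la^{-\infty})$ on $\Omega$ with all its derivatives, and we absorb it in $c_{jk}$. Call a function \emph{regular} if it and each of its iterated derivatives along the $V_a$ are uniformly bounded on $\Omega$. If $p\in S^k$, then $\la^{|\beta|/2-k}\partial^\beta p$ is regular.

\emph{Step 1: commutators.} Let $\Delta_{jk}=\omega_j+\omega_k+\la^{1/2}R\nu$. The functions $\tau_{jk}/\Delta_{jk}$ are bounded at the centre, by the definition of the $\omega_j$. Their derivatives along the $V_{m+a}$ are regular. For $i\le m$,
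\[
V_i\tau_{jk}=R^2\omega_i^{-1}(b_{ik}\tau_{ik}-b_{ij}\tau_{ij}+c_{ik}-c_{ij}),\qquad
\frac{R^2(\Delta_{ik}+\Delta_{ij})}{\omega_i\Delta_{jk}}\lesssim\epsilon .
\]
Thus they solve a linear system with regular coefficients, and they are regular by Gronwall's lemma. Now substitute $\Pi=Y_*+RZ'$ in \eqref{comm} and \eqref{commK}. Since
\[
\frac{R^2\nu}{\omega_j}\le\epsilon,\qquad\frac{R^3\nu\,\Delta_{jk}}{\la^{1/2}\omega_j\omega_k}\le\frac{2R^3}{\la^{1/2}M}+\frac{R^4}{M^2}\lesssim\epsilon,
\]
we obtain, with regular coefficients,
\begin{equation}\label{structure}
\frac i\hbar[Z_a,Z_b]=\epsilon\sum_cs_{ab}^cZ_c+s_{ab}^0,\qquad\text{hence}\qquad[V_a,V_b]=\epsilon\sum_cs_{ab}^cV_c .
\end{equation}

\emph{Step 2: the map $\Phi$.} Choose $2n+1$ of the fields, $(V_b)_{b\in I}$, whose determinant at the centre has maximal modulus. Write $V_a=\sum_{b\in I}r_{ab}V_b$. By Cramer's rule, $|r_{ab}|\le1$ at the centre. By \eqref{structure}, each $V_cr_{ab}$ is $\epsilon$ times a quadratic polynomial in the $r$'s with regular coefficients. So the $r_{ab}$ stay bounded, the chosen fields remain a frame on $\Omega$, and the $r_{ab}$ are regular.

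For $a,b\in I$ write $(e^{sV_a})^*V_b=\sum_{c\in I}A_{bc}V_c$. Then $A|_{s=0}=\mathrm{Id}$ and $\partial_sA=\epsilon(G\circ e^{sV_a})A$ with $G$ regular. Also, for any function $g$,
\[
V_c(g\circ e^{sV_a})=\sum_b(A^{-1})_{cb}\,(V_bg)\circ e^{sV_a}.
\]
Induction on the number of derivatives, with Gronwall's lemma, shows that $(A-\mathrm{Id})/\epsilon$ is regular, and that so is $g\circ e^{sV_a}$ for regular $g$. This includes derivatives in $s$, as long as the trajectories stay in $\Omega$. Define
\[
\Phi(\theta)=\Big(\prod_{b\in I}e^{\theta_bV_b}\Big)(t_0,\rho_0),\qquad|\theta|\le5 .
\]
It follows that regular functions pull back to functions bounded in $C^\infty$, and that $\Phi^*V_b=\partial_{\theta_b}+O(\epsilon)$ in $C^\infty$. This gives (i) for the fields. It also gives (iii), because the $V_at$ are constant and the determinant of the frame dominates that of $V_j,V_{m+1},\dots,V_{m+2n}$.

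To see that $\Phi$ is injective on $\B$, let $\Phi(\theta)=\Phi(\theta')$. By Brouwer's theorem, the time-one flow of $\Phi^*V$ takes $\theta$ to $\theta'$ for some $V=\sum s_bV_b$ with $|s|\le3$. So $V$ has a closed orbit $c$ of period one. In the coordinates $(\la^{1/2}t,\rho)$, the field $V$ has Lipschitz constant $O(\epsilon)$. Since $\int_0^1\dot c=0$, this gives $\max|\dot c|\lesssim\epsilon\max|\dot c|$. Hence $s=0$ and $\theta=\theta'$.

\emph{Step 3: the phase.} The operator $e_a=Z_a-\sum r_{ab}Z_b$ is multiplication by a function. Evaluating symbols at $(Y_*,\tau_*)$ shows that $e_a$ is bounded at the centre. By \eqref{structure}, $V_ce_a=\frac i\hbar[Z_c,e_a]$ is a regular combination of $1$, the $e$'s and the $Z_b$, $b\in I$. The last kind of term is absent, since $V_ce_a$ has order zero. So the $e_a$ are regular.

Define a one-form by $\Theta(V_b)=f_b^0$, $b\in I$. Then $f_a^0=\Theta(V_a)+e_a$, and \eqref{structure} gives
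\[
d\Theta(V_a,V_b)=\epsilon\sum_cs_{ab}^ce_c+s_{ab}^0,\qquad a,b\in I .
\]
By the Poincar\'e lemma there is $S$ such that $\Theta+dS$ is bounded in $C^\infty(\B)$ and takes any prescribed bounded value at $0$. Then $f_a=(\Theta+dS)(V_a)+e_a$ satisfies (i). We prescribe the value so that (ii) holds for $a\in I$. It then holds for all $a$, by the definition of $e_a$.
\end{proof}

\subsection{Upper and lower bounds}
For a differential operator $A$, $\theta\in\B$ and $|\eta|\le1$, put
\[
\ell_{\theta,\eta}(A)=\big(e^{-i(S+\eta\cdot\theta)/\hbar}A\,e^{i(S+\eta\cdot\theta)/\hbar}\big)\big|_{\Phi(\theta)} .
\]
This depends only on $\sigma(A)$ at $\Phi(\theta)$, so we also regard it as a functional on polynomials. Let $\cD$ be the algebra of families $A$ for which $e^{-iS/\hbar}Ae^{iS/\hbar}=\sum a_\alpha(\hbar D_\theta)^\alpha$ has bounded order and coefficients bounded in $C^\infty(\B)$. For $A_1,\dots,A_r\in\cD$ and $\ell=\ell_{\theta,\eta}$, the composition formula gives
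\begin{equation}\label{semi}
\begin{aligned}
\ell(A_1\cdots A_r)&=\ell(A_1)\cdots\ell(A_r)+O(\hbar),\\
\ell(A_1\cdots A_r)&=O(\hbar^{k/2})\quad\text{if $k$ of the $\ell(A_i)$ vanish.}
\end{aligned}
\end{equation}
Indeed, each power of $\hbar$ comes with two derivatives, and each vanishing factor must receive one.

Let $Y_1=\ell(\varpi_\rho^{-1}\Pi)$, where $\Phi(\theta)=(t,\rho)$. Then $Y_1$ is real, $|Y_1|\lesssim R\nu$, and the components of $\hbar^{1/2}(\varpi_\rho^{-1}\Pi-Y_1)$ belong to $\cD$. So \eqref{module} and \eqref{semi} give
\begin{equation}\label{conc}
\big|\ell\big((Y-Y_1)^\beta\#k_J\big)\big|\le C_\beta\,\omega_J\qquad\text{for all }\beta,J .
\end{equation}

\begin{lemma}\label{lem:upper}
Let $t\in[0,T]$ and let $\la(\rho)$ be large. Let $\ell$ be any functional satisfying \eqref{conc} at $(t,\rho)$, for some $Y_1\in\R^{2n}$ and some $\omega_j>0$. Put $\mu_0=\jb{Y_1}^{d_1}$. Put $\mu=\mu_0+\m(t,\rho+\varpi_\rho Y_1)$ if $|Y_1|\le\la(\rho)^{1/(2m)}$, and $\mu=\mu_0$ otherwise. Then
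\[
|\ell([L_0]-k_{[m]})|\lesssim\sumJ\mu_0^{m-|J|}\omega_J,\qquad|\ell([Q])|\lesssim\sumJ\mu^{m-|J|}\omega_J .
\]
\end{lemma}

\begin{proof}
In this proof $\la=\la(\rho)$. The polynomials in Lemma \ref{lem:lin} are $\mu_0$ times bounded polynomials in $Y-Y_1$. This gives the first estimate, and also
\[
\big|\ell\big((Y-Y_1)^\beta\#[\Gamma_J]\big)\big|\lesssim\sum_{I\subseteq J}\mu_0^{|J|-|I|}\omega_I .
\]
It remains to write $[Q]=\sum\mu^{m-|J|}p_J(Y-Y_1)\#[\Gamma_J]$ with bounded $p_J$. If $|Y_1|>\la^{1/(2m)}$, then $\la\le\mu_0$ and we use \eqref{trivial}.

Otherwise we use \eqref{Qform} at $\rho'=\rho+\varpi_\rho Y_1$. The variable there is $\varpi_{\rho'}^{-1}\varpi_\rho(Y-Y_1)$, and this matrix is symplectic and bounded. For $P$ of order at most $m-1$, the Taylor polynomials at $\rho$ and at $\rho'$ differ by a polynomial in $(Y-Y_1,\tau/\la)$ with coefficients $O(\la^{-3/2}\jb{Y_1}^{2m+1})=O(1)$. The total error is therefore $\m(t,\rho')^m$ times a bounded polynomial. Divide it as in \eqref{div}, in the variable $Y-Y_1$. The result has the required form, because $\m(t,\rho')\lesssim\la$.
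\end{proof}

\begin{proposition}\label{prop:lower}
For a suitable choice of $(Y_*,\tau_*)$ we have $|\ell_{0,0}([L]-k_{[m]})|\gtrsim\nu^{d-m}\omega_{[m]}$.
\end{proposition}

\begin{proof}
Write $(Y_*,\tau_*)=(Ry,M\varsigma)$ and $g_j(y,\varsigma)=k_j(Ry,M\varsigma)/M$. Let $\cP$ be the space of polynomials in $2n+1$ variables of degree at most $d$, and of degree less than $m$ in the last variable. Give it the norm $\|q\|=\sup|q|/W$, where
\[
W(y,\varsigma)=\jb y^{d-m}\prod_j(\jb y+|g_j|)=\nu^{d-m}\omega_{[m]}/M^m .
\]
Homogenize $q\in\cP$ to degree $d$ with a new variable $y_0$. Apply Lemma \ref{lem:pol} with the norm $(y_0^2+|y|^2+\delta^2\varsigma^2)^{1/2}$, and let $\delta\to0$ along a subsequence. In the limit the $p_J$ do not depend on $\varsigma$, and so $p_{[m]}=0$. Thus $q$ is a combination of the polynomials
\[
y^\beta g_J,\qquad J\subsetneq[m],\quad|\beta|\le d-|J|,
\]
with coefficients $O(\|q\|)$. Select among them a basis of $\cP$ whose determinant has maximal modulus. By Cramer's rule, combinations of this basis satisfy $\max|c_{\beta J}|\lesssim\|\sum c_{\beta J}y^\beta g_J\|$.

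For the selected indices put $E_{\beta J}=R^{-|\beta|}M^{-|J|}Y^\beta\#k_J\in\cP$. By \eqref{semi},
\[
\ell_{0,0}(E_{\beta J})=y^\beta g_J(y,\varsigma)+O(\hbar W),
\]
uniformly in $(y,\varsigma)$. For small $\hbar$ it follows that
\[
\max|c_{\beta J}|\lesssim\sup_{y,\varsigma}\Big|\ell_{0,0}\Big(\sum c_{\beta J}E_{\beta J}\Big)\Big|\Big/W .
\]
So the $E_{\beta J}$ are independent. Their number is $\dim\cP$, so they form a basis. Write $[L]-k_{[m]}=M^m\sum c_{\beta J}E_{\beta J}$. The minimality of $M>1$ in Definition \ref{def:m} forces $\max|c_{\beta J}|\ge1$, and the claim follows.
\end{proof}

\section{Cauchy problems for SG-involutive operators}\label{sec:sg}

\subsection{Sufficiency}
Let $l\in[m]$ be such that $\sum_{j,k\in I}|\tau_{jk}|\gtrsim\la$ for large $\la$ whenever $|I|=l+1$. The choice $l=m$ is always allowed.

\begin{theorem}\label{thm:suff}
If $\m$ is bounded, then
\begin{equation}\label{rough}
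Q=\sumJ P_J(t)\Gamma_J,\qquad P_J(t)\text{ bounded on each }H^{r,\varrho},\text{ uniformly in }t .
\end{equation}
If \eqref{rough} holds, then $L$ is well posed in $\cS$. Moreover, for all $r,\varrho\in\R$, $f\in L^1([s,T];H^{r,\varrho})$ and $g_k\in H^{r+m-1-k,\varrho+m-1-k}$, problem \eqref{cp} has a unique solution
\begin{equation}\label{sol}
u\in\bigcap_{k<m}C^k\big([s,T];H^{r+m-l-k,\varrho+m-l-k}\big).
\end{equation}
If $f\in C^\infty([s,T];H^{r,\varrho})$, the intersection extends over all $k\ge0$.
\end{theorem}

\begin{proof}
We use the Weyl--H\"ormander calculus \cite[Sections 18.4--18.6]{Hor} for the metric $G_\rho(v)=|\varpi_\rho^{-1}v|^2$, which is $\la$ times the SG metric. It is slowly varying, temperate, and equal to its symplectic dual. Take a partition of unity $\chi_i$ subordinate to small $G$-balls with centres $\rho_i$, and put $Y_i=\varpi_{\rho_i}^{-1}(\rho-\rho_i)$. The weights $\jb{Y_i}$ are uniformly admissible, and $\sum_i\jb{Y_i}^{-N}$ is bounded for large $N$.

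Let $p\in S^k$, $k\le m$. The difference between $p$ and its Taylor polynomial of degree $2m$ at $\rho_i$ is bounded in $S(\la^{k-m}\jb{Y_i}^{N_0},G)$, for a fixed $N_0$. For $|Y_i|\le\la(\rho_i)^{1/2}/2$ this is Taylor's formula. Elsewhere it holds because $\la$ and $\la(\rho_i)$ are bounded by powers of $\jb{Y_i}$.

Let $p_{J,i}(Y_i)$ be the polynomials of \eqref{Qform} at $(t,\rho_i)$, with the bounded factors $\m^{m-|J|}$ included. Since $\chi_i$ is bounded in $S(\jb{Y_i}^{-N},G)$ for each $N$, the series $p_J=\sum_i\chi_i\#p_{J,i}$ define symbols in $S(1,G)$. For the same reason,
\[
Q-\sum_Jp_J^w\Gamma_J=\sum_i\chi_i^w\Big(Q-\sum_Jp_{J,i}^w\Gamma_J\Big)=\sum_{k<m}e_k^wD_t^k,\qquad e_k\in S(\la^{-k},G).
\]
Division by $\Gamma_{[m-1]},\dots,\Gamma_{[1]}$ writes the last sum as a combination of the $\Gamma_J$ with symbols in $S(1,G)$. Such symbols give bounded operators on each $H^{r,\varrho}$, and all bounds are uniform in $t$. This proves \eqref{rough}.

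Now assume \eqref{rough}. As in \cite{Zeman,Morimoto}, we estimate all the $\Gamma_Ju$ together. Put $\cE(t)=\sumJ\|\Gamma_Ju(t)\|_{r,\varrho}$. Each $\Gamma_j$ is well posed in $\cS$ and satisfies \cite[Chapter 6]{Cordes}
\[
\|v(t)\|_{r,\varrho}\lesssim\|v(s)\|_{r,\varrho}+\int_s^t\|\Gamma_jv\|_{r,\varrho}.
\]
Apply this to $v=\Gamma_Ju$ with $j\notin J$. By \eqref{reorder} and Gronwall's lemma,
\begin{equation}\label{energy}
\cE(t)\lesssim\cE(s)+\int_s^t\|L_0u\|_{r,\varrho}.
\end{equation}
Since $\|Qu\|_{r,\varrho}\lesssim\cE$, the same holds with $L$ in place of $L_0$. Used with low indices, this gives uniqueness. For Schwartz data, \eqref{energy} shows that the iteration $L_0u_{i+1}=f-Qu_i$ converges in all these energies. This gives existence in $\cS$.

If $|J|<m-l$, ellipticity gives
\[
\|v\|_{r+1,\varrho+1}\lesssim\|v\|_{r,\varrho}+\sum_{j,k\notin J}\|(\Gamma_j-\Gamma_k)v\|_{r,\varrho}.
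\]
Take $v=\Gamma_Ju$, use \eqref{reorder} and iterate. We find that $\cE$ controls $\Gamma_Ju$ with $m-l-|J|$ additional orders. Since $D_t^k\in\Gamma_{[k]}+\sum_{i<k}\Psi^{k-i}D_t^i$, it also controls the norms in \eqref{sol}. General data follow by density, and higher time derivatives are obtained from the equation.
\end{proof}

\subsection{Necessity}

\begin{theorem}\label{thm:nec}
Suppose that $L_z=L_0+zQ$ is well posed in $\cS$ whenever $z^3=1$. Then $\m=O(\la^\delta)$ for every $\delta>0$.
\end{theorem}

We need two lemmas. Below, $\|\cdot\|$ is the norm of $L^2((0,T)\times\R^{2n})$, and $\|F\|_k^2=\sum_{i+|\beta|\le k}\|X^\beta D_t^iF\|^2$.

\begin{lemma}\label{lem:apriori}
Let $L$ be well posed in $\cS$. There are $C$ and $k$ such that
\[
\Big\|\oint H(\zeta)F_\zeta\,d\zeta\Big\|\le C\oint|H(\zeta)|\jb\zeta^k\,\big\|e^{-i\zeta t}L(X)e^{i\zeta t}F_\zeta-F\big\|_k\,|d\zeta|
\]
for every circle in $\im\zeta<0$, every polynomial $H$, and all $F,F_\zeta\in C_c^\infty((0,T)\times\R^{2n})$ with $F_\zeta$ continuous in $\zeta$.
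\end{lemma}

\begin{proof}
By the Fourier--Wigner transform and integration in $x'$, it suffices to prove this for functions of $(t,x)$ in $C_c^\infty((0,T);\cS)$, with $L^2$-valued integrals understood. Let $E$ be the solution operator with zero data at $t=0$. It is continuous by the closed graph theorem. If $f=0$ on $[0,s]$, solving from time $s$ and extending by zero shows that $Ef=0$ on $[0,s]$. By Seeley extension, for $f$ vanishing near $t=0$, the norm $\|Ef(t)\|_{L^2}$ is therefore bounded by the $k$-th norm of $f$ over $[0,t]$. This estimate is between Hilbert norms, so it persists with the extra variable $x'$.

For $\im\zeta<0$ the function $|e^{i\zeta t}|$ increases. Hence $E_\zeta=e^{-i\zeta t}Ee^{i\zeta t}$ satisfies $\|E_\zeta f\|\lesssim\jb\zeta^k\|f\|_k$. Now
\[
F_\zeta-E_\zeta F=E_\zeta\big(e^{-i\zeta t}Le^{i\zeta t}F_\zeta-F\big),
\]
and $\oint HE_\zeta F\,d\zeta=0$ because $E_\zeta F$ is entire in $\zeta$.
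\end{proof}

\begin{lemma}\label{lem:trunc}
Let $\la=\la(\rho_0)\to\infty$, $\Lambda=\la^{-1/2}\varpi_{\rho_0}^{-1}$ and $0<\delta\le1/2$. Suppose that $F\in C_c^\infty$ is supported in $|\Lambda(\rho-\rho_0)|\lesssim\la^{-\delta}$ and satisfies $\|(\Lambda\Pi)^\beta D_t^iF\|\le C_{\beta i}\la^{C+i-\delta|\beta|}$. Then
\[
\|(L(X)-\widetilde L^N)F\|_k=O(\la^{C_k-\delta N}),
\]
with $C_k$ independent of $N$. The same holds with $D_t$ replaced by $D_t+\zeta$ in both operators, if $|\zeta|\le\la$.
\end{lemma}

\begin{proof}
The same bounds hold with $\Lambda(X-\rho_0)$ in place of $\Lambda\Pi$. In the variable $v=\Lambda(\rho-\rho_0)$, the Weyl calculus is semiclassical with parameter $1/\la$. So a symbol $\sum_{|\beta|=N}r_\beta v^\beta$, with $r_\beta$ bounded with all derivatives, maps $F$ to a function of $k$-th norm $O(\la^{C_k-\delta N})$.

Let $p$ be a coefficient symbol of $L$, and $p_N$ its Taylor polynomial of degree $N$ at $\rho_0$. Take cutoffs $\chi_1,\chi_2$ supported in $|v|<1/2$, with $\chi_1=1$ near $0$ and $\chi_2=1$ near the support of $\chi_1$. The previous remark applies to $\la^{-m}(\chi_2p-p_N)$, and to $1-\chi_1$ with any $N$. By the SG calculus, $((1-\chi_2)p)\#\chi_1=O(\la^{-\infty})$ in $\cS$. Hence $p^w(X)F$ may be replaced by $p_N^w(X)F$. Finally use \eqref{taylor}. On the support of $F$ we have $\partial_v^\beta(p-p_N)=O(\la^{m-\delta(N-|\beta|)})$, and likewise for time derivatives.
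\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Suppose that
\[
\kappa=\limsup_{\la\to\infty}\ \sup_t\frac{\log\m}{\log\la}>0 .
\]
Note that $\kappa<1$.

\emph{Step 1: the worst point.} Take a sequence $(t_0,\rho_0)$ with $M=\la^{\kappa+o(1)}$, and choose $(Y_*,\tau_*)$ by Proposition \ref{prop:lower}. Lemma \ref{lem:upper} applies to $\ell_{0,0}$, with $\mu\le\la^{o(1)}M\nu^{d_1}$. Hence
\[
\nu^{d-m}\le\la^{o(1)}\nu^{md_1}M/\min\omega_j .
\]
Since $d>m(d_1+1)$, we get $\nu=\la^{o(1)}$ and $\min\omega_j=\la^{o(1)}M$. In particular $\la^{-1}D_t\in\cD$, and $\la^\delta\Lambda\Pi$ has components in $\cD$ for small $\delta>0$.

\emph{Step 2: the operator in adapted coordinates.} Let $\B_+$ be an open half of $\B$ on which $0<t<T$. For a differential operator $A$ write
\[
A(\zeta)=\omega_{[m]}^{-1}\,e^{-iS/\hbar-iM\zeta t}A\,e^{iS/\hbar+iM\zeta t}=\sum a_{\alpha i}(\theta)\,\zeta^i(\hbar D_\theta)^\alpha .
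\]
The factor $e^{iM\zeta t}$ replaces $K_j$ by $K_j+M\zeta$ and commutes with $\Pi$. So \eqref{conc} persists with $\omega_j+M|\zeta|$ in place of $\omega_j$. For $\theta\in\B_+$ and $|\eta|\le1$, Lemma \ref{lem:upper} bounds the symbol $\sum a_{\alpha i}(\theta)\zeta^i\eta^\alpha$ of $\widetilde Q(\zeta)$ by
\begin{equation}\label{bound}
\la^{o(1)}\,\omega_{[m]}^{-1}\sumJ M^{m-|J|}\prod_{j\in J}(\omega_j+M|\zeta|).
\end{equation}
Since $\mu_0\le\la^{o(1)}M^{1/2}$, the bound for $\widetilde L_0-K_{[m]}$ is better by a factor $M^{-1/2}$.

Thus the coefficients of $\widetilde L_z(\zeta)$ are at most $\la^{o(1)}$ on $\B_+$. By Step 1, their derivatives of every order are $O(\la^m)$. The Gagliardo--Nirenberg inequalities on $\B_+$ now show that each of these derivatives is at most $\la^{o(1)}$.

\emph{Step 3: the limit polynomial.} Fix a free ultrafilter on the index set of the sequence, and take all further limits along it. Put $\ord a=\lim\log|a|/\log\la$. The real sequences with $\ord\le0$, modulo those with $\ord<0$, form an ordered field $\F$. Complex sequences give $\F+i\F$. A hat denotes the residue class.

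Let $P_z(\zeta)$ and $q(\zeta)$ be the polynomials $\sum_ia_{0i}(0)\zeta^i$ belonging to $\widetilde L_z$ and $\widetilde Q$. Put
\[
p_0(\zeta)=\prod_j\frac{k_j(Y_*,\tau_*)+M\zeta}{\omega_j}.
\]
By \eqref{semi} and Step 2, $\widehat P_z=\widehat p_0+z\widehat q$. By Proposition \ref{prop:lower}, $\widehat q(0)\ne0$. The polynomial $\widehat p_0$ is real. Its degree $m'$ is the number of $j$ with $\ord(\omega_j/M)=0$, and $m'\ge1$ by Step 1. For $|\zeta|=\la^\delta$ with $\delta$ small, \eqref{bound} gives $|q(\zeta)|\le\la^{o(1)}|\zeta|^{m'-1}$. So $\deg\widehat q<m'$.

We can therefore factor
\[
P_z=c\prod_{\ord\zeta_i\le0}(\zeta-\zeta_i)\prod_{\ord\zeta_i>0}(1-\zeta/\zeta_i),\qquad\ord c=0 .
\]
In particular $\widehat P_z$ splits over $\F+i\F$.

\emph{Step 4: if $L_z$ is well posed, no root of $\widehat P_z$ has negative imaginary part.} Otherwise $P_z$ has a root $\zeta_1$ with $\im\zeta_1<0$ and $\ord\zeta_1=\ord\im\zeta_1=0$. Choose a circle centred at $\zeta_1$, of radius between $|\im\zeta_1|/4$ and $|\im\zeta_1|/2$, whose distance from all roots is $\gtrsim|\im\zeta_1|$. On it, $|P_z|\ge\la^{-o(1)}$.

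Fix a large $N$. The terms of $\widetilde L_z^N(\zeta)$ with $|\beta|>2m$ have coefficients $O(\la^{-1/2})$ in $C^\infty(\B_+)$. Use the variable $\theta/\sqrt\hbar$. By Step 2, the differential operator $P_z(\zeta)-\widetilde L_z^N(\zeta)$ then has coefficients $O(\hbar^{1/2}\la^{o(1)})$ in $C^\infty(\B_+)$. Take $0\ne\chi\in C_c^\infty(\B_+)$ and put
\[
\phi(\theta)=\chi(\theta/\sqrt\hbar),\qquad\phi_\zeta=\sum_{k<N}P_z(\zeta)^{-k-1}\big(P_z(\zeta)-\widetilde L_z^N(\zeta)\big)^k\phi .
\]
With errors measured in $C^\infty$ in the rescaled variable, we have
\[
\widetilde L_z^N(\zeta)\phi_\zeta=\phi+O(\hbar^{N/2}\la^{o(1)}),\qquad
\frac1{2\pi i}\oint\frac{P_z(\zeta)}{\zeta-\zeta_1}\,\phi_\zeta\,d\zeta=\phi+o(1).
\]
Apply Lemma \ref{lem:apriori} to $L_z$, with spectral parameter $M\zeta$ and
\[
F_\zeta=e^{iS/\hbar}\phi_\zeta,\qquad F=\omega_{[m]}e^{iS/\hbar}\phi,\qquad H=P_z/(\zeta-\zeta_1).
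\]
By Proposition \ref{prop:chart}(iii), the left side is at least $\la^{-C}$. By Lemma \ref{lem:trunc}, the right side is $O(\la^{C-\delta N})$. Here $C$ and $\delta>0$ do not depend on $N$, so large $N$ gives a contradiction.

\emph{Step 5: conclusion.} The three polynomials $\widehat p_0+z\widehat q$, $z^3=1$, have the same real leading coefficient, and their sum is real. So the sum of all their roots is real. By Step 4, every root is then real. Hence $z\widehat q$ is real for all three $z$, and $\widehat q=0$. This contradicts $\widehat q(0)\ne0$.
\end{proof}

\subsection{Classical operators with analytic roots}
Compactify $\R^n$ to the closed hemisphere $\mathbb S^n_+$ by $x\mapsto(x,1)/\jb x$. A symbol $p\in S^k$ is \emph{classical} if $\la^{-k}p$ extends smoothly to $\Sigma=[0,T]\times\mathbb S^n_+\times\mathbb S^n_+$. This is the usual notion. We call $p$ \emph{analytic} if the extension is real analytic up to the boundary.

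\begin{theorem}\label{thm:main}
Let $L=L_0+Q$ be SG-involutive, with classical coefficient symbols and analytic roots. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The Levi function $\m$ is bounded.
\item $Q$ has the form \eqref{rough}.
\item For every $z\in\C$, the operator $L_0+zQ$ is well posed in Sobolev--Kato spaces, as in \eqref{sol}.
\item $L_0+zQ$ is well posed in $\cS$ whenever $z^3=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:suff} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. Assume (iv). By Theorem \ref{thm:nec}, $\m=O(\la^\delta)$ for all $\delta>0$.

Let $E_1,E_2,\dots$ be the coefficient vectors of the polynomials $Y^\beta\#k_J$ in Definition \ref{def:m}, and $E_0$ that of $[L]-k_{[m]}$. The former span $\cP$, by division in $\tau$. Put
\[
A=\det\sum_{i\ge1}E_iE_i^*,\qquad B=\det\sum_{i\ge0}E_iE_i^* .
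\]
Then $B/A=1+\min\{\sum|c_i|^2:E_0=\sum c_iE_i\}$. Hence $\m^2\lesssim B/A\lesssim\m^{2m}$.

Only integer powers of $\jb x/\jb\xi$ occur in $A$ and $B$, and $A$ involves only the roots. So, after multiplying both by a large power of $h=1/\la$, the function $A$ is analytic and $B$ is smooth on $\Sigma$. We know that $B\le C_\delta h^{-\delta}A$, and we must show that $B\lesssim A$.

We use resolution of singularities in the following form \cite[Section 4]{BM}. Given finitely many nonzero analytic functions on a connected manifold, there is a proper surjective analytic map $\pi$ onto it such that each pull-back is locally a monomial times a nonvanishing function. Apply this to $A$ and the defining functions of the faces of $\Sigma$. Off the coordinate hyperplanes, $\pi^{-1}(\Sigma)$ is locally a union of orthants. On each of them, $A\circ\pi\asymp|v^a|$ and $h\circ\pi\asymp|v^b|$ for some multi-indices $a,b$. Choose $\delta$ with all $\delta b_i<1$. Then the smooth function $B\circ\pi$ vanishes to order $a_i$ on the face $v_i=0$. Taylor's formula in each variable gives $B\circ\pi\lesssim|v^a|$. By compactness and continuity, $B\lesssim A$.
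\end{proof}

\begin{remark}
Condition \eqref{rough} is linear in $Q$. So, for analytic roots, the classical $Q$ with bounded Levi function form a complex vector space, and it contains every vector space of classical lower order terms for which $L_0+Q$ is well posed in $\cS$. The theorem also shows that (i) does not depend on $d$.
\end{remark}

\begin{example}\label{ex:weaker}
Let $m=2$ and $Q=q^w$, where $q\in S^1$ and $|q|\lesssim1+|\tau_{12}|$. Let $q_1(Y)$ be the affine part of $[Q]$, and put $g=k_2-k_1$. Taylor's formula gives $|q_1|\lesssim|g|+\jb Y^2$ for $|Y|\le\la^{1/2}/2$, and this is trivial for larger $Y$. By Lemma \ref{lem:pol}, $q_1=pg+p'$ with $p$ affine, $p'$ quadratic, and both bounded. Comparing quadratic parts gives $|\nabla p||\nabla g|\lesssim1$, so $pg-p\#g$ is bounded. Hence $\m$ is bounded.

For instance, take $n=3$ and
\[
\tau_1=0,\qquad\tau_2=(x_1^2+x_2^2)\jb x^{-1}\xi_3,\qquad q=x_1x_2\jb x^{-1}\xi_3 .
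\]
This differential operator is not of Levi type. Indeed, \eqref{levi} would give $q\in S^0\tau_2+S^0$. Letting $\xi_3\to\infty$, the function $x_1x_2/(x_1^2+x_2^2)$ would be Lipschitz.
\end{example}

\section{Cauchy problems in $C^\infty$ for differential operators}\label{sec:loc}

For a differential operator, the dilations $\xi\mapsto\xi/w$, with $w$ of either sign, can replace the parameter $z$.

Let $L$ be as in \eqref{diff}. Write its Weyl symbol as $\sum_kl_{m-k}(t,\rho,\tau)$, with $l_i$ homogeneous of degree $i$ in $(\xi,\tau)$. We assume that $l_m=\prod(\tau-\tau_j)$ for $|\xi|\ge1$, where the $\tau_j$ satisfy Assumption \ref{ass} and are positively homogeneous of degree one for $|\xi|\ge1$. Here \emph{locally} will mean on each set $[0,T]\times\{|x|\le C\}\times\R^n$. Locally, $Q=L-L_0$ satisfies the estimates of order $m-1$, so Sections \ref{sec:calc} and \ref{sec:test} apply there.

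\begin{theorem}\label{thm:loc}
Under these hypotheses the following hold.
\begin{enumerate}[\rm(i)]
\item If $\m$ is locally bounded, then $L$ is well posed in $C^\infty$.
\item If $L$ is well posed in $C^\infty$ or in $\cS$, then locally $\m=O(\la^\delta)$ for all $\delta>0$.
\item If the roots are real analytic in $(t,x,\xi)$ for $t\in[0,T]$, $|\xi|>1$, then $L$ is well posed in $C^\infty$ if and only if $\m$ is locally bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\chi\in C_c^\infty(\R^n)$. Then $[\chi Q]-[\chi]\#[Q]$ is a bounded polynomial in $(Y,\tau/\la)$. By \eqref{Qform} and Remark \ref{rem:levi}, Theorem \ref{thm:suff} applies to $L_0+\chi Q$. Cutting off the data, we can therefore solve \eqref{cp} over any given ball. It remains to prove finite speed of propagation.

Let $|\cdot|_\gamma$ be the $L^2$ norm on $[s,T]\times\R^n$ with density $e^{-2\gamma t}$, and put
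\[
\cN(u)=\sum_{J\subseteq[m]}\gamma^{m-|J|}|\Gamma_Ju|_\gamma .
\]
Let $u$ be smooth, with zero Cauchy data and support over a fixed ball. We have $\gamma|v|_\gamma\le|\Gamma_jv|_\gamma$ when $v(s)=0$. With \eqref{reorder}, this gives $\cN(u)\le C_0|L_0u|_\gamma$ for large $\gamma$. Choose $\chi=1$ near the ball. Then $\chi Q$ satisfies \eqref{rough}, while $(1-\chi)Q$ acts on $u$ through smoothing coefficients. Hence $|Qu|_\gamma=O(1/\gamma)\cN(u)$. So, for $\gamma$ large depending on the ball,
\[
\cN(u)\le2C_0|Lu|_\gamma,\qquad|Lu|_\gamma\le2\cN(u).
\]

Fix a smooth $\psi_0\ge0$ with $\psi_0(r)=0$ for $r\le0$ and $\psi_0(r)=r$ for $r\ge1$. For $A\ge0$ put $\psi=\psi_0(\log\jb x-A)$. The iterated commutators of $\psi$ with the $\Gamma_j$ are bounded in $\Psi^0$, uniformly in $A$. By Duhamel's formula, a $k$-fold commutator of $e^{ia\psi}$ with the $\Gamma_j$ has norm $O(\jb a^k)$ for real $a$. Therefore
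\[
\big|e^{-i\varsigma\gamma\psi}Le^{i\varsigma\gamma\psi}u\big|_\gamma\le2\cN(e^{i\varsigma\gamma\psi}u)\le C_1\cN(u),\qquad-1\le\varsigma\le1 .
\]
The function on the left is a polynomial in $\varsigma$ of degree at most $m$. So its value at $\varsigma=-ic$, $0<c\le1$, differs from $Lu$ by at most $C_2c\,\cN(u)$. For a small $c$, independent of $A$ and of the ball, we conclude that
\[
\gamma^m|e^{-c\gamma\psi}u|_\gamma\le4C_0\,|e^{-c\gamma\psi}Lu|_\gamma .
\]
Suppose that $v$ is smooth, and that $Lv$ and the Cauchy data of $v$ vanish for $\log\jb x\le A+2+2T/c$. Apply the last estimate to a cutoff of $v$ and let $\gamma\to\infty$. We get $v=0$ for $\log\jb x\le A$. This proves uniqueness. It also shows that the solutions over increasing balls eventually agree on each compact set, which proves existence.

(ii) If the claim fails, there is $x_*$ such that
\[
\kappa=\limsup_{x\to x_*,\ |\xi|\to\infty}\ \sup_t\frac{\log\m}{\log\la}\in(0,1).
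\]
Carry out Step 1 of the proof of Theorem \ref{thm:nec} with $x_0\to x_*$. All values of $\m$ used there and below are taken at points with $x\to x_*$. We keep the notation $\B_+$, $\F$, $p_0$, $m'$ of that proof.

For real $w\ne0$ put $\Pi_w=-\frac12\rho-w\cJ D_\rho$. Pulling back by $(x,\xi)\mapsto(x,\xi/w)$ turns $\Pi$ into $\operatorname{diag}(I,w^{-1}I)\Pi_w$. So it turns $w^m\widetilde L$ into
\[
\mathcal L_w=\sum_k\sum_{|\beta|\le2m}\frac{w^k}{\beta!}(\partial_\rho^\beta l_{m-k})(t,\rho,wD_t)\,\Pi_w^\beta .
\]
For $w>0$, in the region of homogeneity, it turns $wK_j$ into $K_{j,w}=wD_t-\tau_j-\nabla\tau_j\cdot\Pi_w$. The operators $K_{j,w}$ and $\Pi_w$ arise from $K_j$ and $\Pi$ by multiplying the derivatives by $w$. So the same $\Phi$ and $S$ serve for them, with $w\hbar$ in place of $\hbar$. In particular there is a finite expansion
\begin{equation}\label{Lw}
\omega_{[m]}^{-1}\,e^{-i(S/\hbar+M\zeta t)/w}\mathcal L_w\,e^{i(S/\hbar+M\zeta t)/w}=\sum a_{\alpha ik}(\theta)\,\zeta^iw^k(w\hbar D_\theta)^\alpha,\qquad i,k\ge0 .
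\end{equation}

Let $1\le w\le\la^\delta$, with $\delta$ small. At the dilated point the weight is comparable to $\la/w$, and the normalized $\Pi$ is a bounded matrix times $w^{-1/2}\varpi_{\rho_0}^{-1}\Pi_w$. Hence \eqref{conc} holds there with weights $(\omega_j+M|\zeta|)/w$, and $\mu\le\la^{o(1)}Mw^{-\kappa}$. By Lemma \ref{lem:upper}, the contribution of $\mathcal L_w-K_{1,w}\cdots K_{m,w}$ to the symbol of \eqref{Lw} is at most
\begin{equation}\label{boundw}
\la^{o(1)}\,\omega_{[m]}^{-1}\sumJ(Mw^{1-\kappa})^{m-|J|}\prod_{j\in J}(\omega_j+M|\zeta|).
\end{equation}
As in Step 2, the $a_{\alpha ik}$ and their derivatives are at most $\la^{o(1)}$ on $\B_+$. Put
\[
P(\zeta,w)=\sum a_{0ik}(0)\zeta^iw^k .
\]
Then $\widehat P=\widehat p_0(\zeta)+\widehat q(\zeta,w)$, where the polynomial $q$ obeys \eqref{boundw}. It has three properties.

First, $\widehat q(0,1)\ne0$ by Proposition \ref{prop:lower}.

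Second, $\widehat q(\zeta,0)=0$. Indeed, $\omega_{[m]}P(\zeta,0)$ is the Taylor polynomial of $l_m$, evaluated at $(Y_*,\tau_*+M\zeta)$. For bounded $\zeta$ the Taylor remainder is $O(\la^{-1/2}\jb{Y_*}^{2m+1})$. Each factor $\tau-\tau_j$ differs from $k_j$ by $O(\jb{Y_*}^2)$. Both errors have zero residue after normalization, since $\jb{Y_*}\le\la^{o(1)}M^{1/(4m)}$.

Third, apply \eqref{boundw} for $\la^\delta/2\le w\le\la^\delta$ and $|\zeta|\le\la^{\delta(1-\kappa)}$. It shows that $\zeta^iw^k$ can occur in $\widehat q$ only if $k\le(1-\kappa)(m'-i)$. Together with the second property, this gives
\begin{equation}\label{deg}
1\le k<m'-i\qquad\text{for every monomial $\zeta^iw^k$ of }\widehat q .
\end{equation}

Next take a real sequence $w$, of either sign, with $\ord w=0$. Step 4 applies to \eqref{Lw}. The test functions are now concentrated at $(x_0,\xi_0/w)$, the spectral parameter is $M\zeta/w$, and all estimates change only by factors $\la^{o(1)}$. If $L$ is well posed in $C^\infty$, the proof of Lemma \ref{lem:apriori} gives its conclusion with the left side restricted to $|x-x_*|\le1$ in the variables $(x,x')$. This suffices: by the moment bounds in the proof of Lemma \ref{lem:trunc}, the test functions are $O(\la^{-\infty})$ outside that set. Thus, for all $w\in\F\setminus\{0\}$, the polynomial $\widehat P(\cdot,w)$ splits, and its roots satisfy $\im\zeta/w\ge0$.

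By \eqref{deg}, the two top coefficients of $\widehat P(\cdot,w)$ are those of $\widehat p_0$. So the sum of the roots is real, and hence each root is real. Again by \eqref{deg}, the sum of their squares is an affine function of $w$. It is nonnegative for all $w\ne0$, so it is constant. The roots are therefore bounded by a fixed element of $\F$, and so are the coefficients of $\widehat P(\cdot,w)$. A bounded polynomial over an ordered field is constant. Hence $\widehat q(0,1)=\widehat q(0,0)=0$, a contradiction.

(iii) Combine (i) and (ii) with the resolution argument in the proof of Theorem \ref{thm:main}. It is applied to the closure of $\{|x|\le C,\ |\xi|\ge2\}$ in $\Sigma$, which is compact and defined by analytic inequalities.
\end{proof}

We close by showing that the hypotheses of Theorems \ref{thm:main} and \ref{thm:loc} are needed.

\begin{example}\label{ex:sharp}
(a) \emph{One value of $z$ does not suffice at spatial infinity.} The operator $D_t^2-\jb x$ is classical, with roots $\tau_1=\tau_2=0$. Its homogeneous solutions $e^{\pm it\jb x^{1/2}}$ show that it is well posed in $\cS$. Setting $Y=0$ and $\tau=0$ in Definition \ref{def:m} gives $\m\ge\jb x^{1/2}$.

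(b) \emph{Analyticity cannot be dropped.} Let $n=2$ and $D_\varphi=x_1D_2-x_2D_1$. Put
\[
a=\exp\Big(\frac{-1}{(|x|-1)(2-|x|)}\Big)\quad\text{for }1<|x|<2,\qquad a=0\quad\text{elsewhere},
\]
and $b=-a\log a$. Consider $L_z=D_t(D_t-aD_\varphi)+zbD_\varphi$. On the $k$-th angular mode, the roots of $\tau^2-ak\tau+zbk$ satisfy
\[
|\im\tau|\lesssim\min(|bk|^{1/2},b/a)\lesssim\log(2+|k|),
\]
as one sees by comparing $a$ with $\jb k^{-2}$. So the fundamental matrix is polynomially bounded in $k$, and by Duhamel's formula so are its radial derivatives. Hence every $L_z$ is well posed in $\cS$ and in $C^\infty$. But for $z=1$, \eqref{rough} would give $\|bD_\varphi v\|\lesssim\|aD_\varphi v\|+\|v\|$, which is false. So $\m$ is unbounded over the annulus.

(c) \emph{The growth rate in Theorem \ref{thm:nec} is optimal.} Let $h(x)\ge1$ be a symbol of every positive order. By a dyadic partition of unity, $h$ can be chosen to dominate any given function of subpolynomial growth. Let $L_z=D_t^2+zh\sin(ht)$. In the unknowns $u$ and $\partial_tu+z\cos(ht)u$, the equation becomes an ordinary differential system with bounded coefficients, whose derivatives grow at most polynomially in $x$. So every $L_z$ is well posed in $\cS$, while $\m^2\ge h|\sin(ht)|$ for $z=1$.
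\end{example}

\end{document}
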